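\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\GPf}{\operatorname{GPf}}

\title[Growth of the third Pfister number]
{Growth of the third Pfister number\\ over iterated Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Over a field of iterated complex Laurent series, any $n$-dimensional quadratic form in $I^3$ is Witt equivalent to a sum of at most $(1/32+o(1))\,n^2/\log_2n$ scaled $3$-fold Pfister forms, and some forms need at least $(1/48-o(1))\,n^2/\log_2n$ of them. This determines the order of growth of the third Pfister number over these fields. The proof uses self-dual binary codes and a device from the theory of rectifier circuits.
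\end{abstract}

\maketitle

Let $K_m=\C((t_1))\dots((t_m))$ and let $I(K_m)$ be the fundamental ideal of its Witt ring. We write $\Pf_d(n)$ for the least $s$ such that, for every $m$, every quadratic form of dimension $\leq n$ in $I^d(K_m)$ is Witt equivalent to a sum of at most $s$ Pfister forms of fold $d$. Allowing scalar multiples of Pfister forms, we get the number $\GPf_d(n)$. Logarithms are to the base $2$.

\begin{thm}
\label{main}
As $n\to\infty$, one has
$$
\Big(\frac1{48}-o(1)\Big)\frac{n^2}{\log n}\;\leq\;\GPf_3(n)\;\leq\;
\Big(\frac1{32}+o(1)\Big)\frac{n^2}{\log n}.
$$
In particular, both $\GPf_3(n)$ and $\Pf_3(n)$ have the exact order $n^2/\log n$.
\end{thm}

Over arbitrary fields the third Pfister number grows at least exponentially, by Brosnan, Reichstein, and Vistoli \cite{BRV}. The problem over $K_m$ goes back to Parimala, Suresh, and Tignol \cite{PST}, who showed that $\Pf_1(n)$ and $\Pf_2(n)$ are linear in $n$. Raczek \cite[Theorem 1.13]{Rac} proved $\GPf_3(n)\leq n^2/16$ and $\Pf_3(n)\leq n^2/8$. Lorenz \cite{Lor} refined this and obtained $\GPf_d(n)=O(n^{d-1})$ for every $d\geq3$. All known lower bounds were linear until Huang, Ofek, and Reichstein \cite{HOR} proved, by counting words of Reed--Muller codes, that
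$$
\Pf_d(n)>\frac{n^2}{9\cdot4^d\log n}\qquad\text{for $d\geq3$ and $n\geq2^{d+4}$.}
$$
In \cite[\S5]{HOR} they ask for the rates of growth of $\Pf_d(n)$ and $\GPf_d(n)$, and they leave open whether the bound of Lorenz is optimal.

Theorem \ref{main} answers the first question for $d=3$, the first open case. The second one has a negative answer in every degree:

\begin{cor}
\label{higher}
For every fixed $d\geq3$ one has $\GPf_d(n)=O(n^{d-1}/\log n)$.
\end{cor}

We do not determine the rate of growth for $d\geq4$, nor that of the symbol lengths, about which \cite{HOR} also asks. Nor do we know whether $\GPf_3(n)\cdot(\log n)/n^2$ has a limit.

\bigskip
Here is the notation used below. The letter $V$ stands for a finite-dimensional $\F_2$-vector space, $[x]$ for the basis element of the group algebra $\F_2[V]$ given by $x\in V$, and $J$ for the augmentation ideal of $\F_2[V]$. The {\em weight} of an element of $\F_2[V]$ is the number of its non-zero coefficients. A {\em $d$-cube} is an element
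$$
[x]\,(1+[a_1])\cdots(1+[a_d])\qquad\text{with }x,a_1,\dots,a_d\in V.
$$
It is zero if $a_1,\dots,a_d$ are linearly dependent, and we allow this. A {\em cube} is a $3$-cube. A linear map $V\to V'$ induces a homomorphism of group algebras which takes $J^d$ to $J^d$ and $d$-cubes to $d$-cubes.

By Springer's theorem on complete discretely valued fields, the Witt ring of $K_m$ is $\F_2[V]$ for $V=K_m^\times/K_m^{\times2}\simeq\F_2^m$. The fundamental ideal corresponds to $J$, the scaled $d$-fold Pfister forms correspond to the $d$-cubes, and the dimension of an anisotropic form is its weight (see \cite[\S2]{PST} or \cite[\S3]{HOR}). Therefore $\GPf_d(n)$ is the least $s$ such that, for any $V$, any element of $J^d$ of weight $\leq n$ is a sum of $s$ $d$-cubes. Since $[x](1+[a])=(1+[x])+(1+[x+a])$, we have
\begin{equation}
\label{compare}
\GPf_d(n)\leq\Pf_d(n)\leq2\GPf_d(n).
\end{equation}

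We use Berman's theorem \cite{Ber}, combined with the duality of Reed--Muller codes \cite[Chapter 13]{MS}, in the following form: for any $s_1,\dots,s_n\in V$,
\begin{equation}
\label{moments}
\sum_i[s_i]\in J^d
\iff
\sum_iP(s_i)=0\text{ for all polynomials $P$ on $V$ of degree $<d$.}
\end{equation}

A subspace $L\subset\F_2^n$ is {\em self-orthogonal} if $L\subset L^\perp$ for the standard scalar product, and it is a {\em self-dual code} if $L=L^\perp$. For even $n$, any self-orthogonal subspace is contained in a self-dual code, and the number of self-dual codes is
\begin{equation}
\label{number}
\prod_{i=1}^{n/2-1}(2^i+1)\;\geq\;2^{n(n-2)/8},
\end{equation}
see \cite[Chapter 19, \S6]{MS}. Given a self-dual code $L$, let $e_1,\dots,e_n\in L^*$ be the coordinate functions. They span the dual space $L^*$, whose dimension is $n/2$. We set
$$
w_L:=[e_1]+\dots+[e_n]\in\F_2[L^*].
$$
By (\ref{moments}), $w_L\in J^3$.

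\begin{proof}[Outline of the proof of Theorem \ref{main}]
It is enough to consider the elements $w_L$ (Lemma \ref{lift}). For the upper bound we project $L^*$ along a subspace $U$ of dimension about $n/\log^2n$, chosen so that the weight drops. The difference between $w_L$ and its projection is a sum of about $n/2$ segments parallel to $U$. Subdividing a segment costs nothing, and three parallel segments are replaced by one at the cost of one cube. We subdivide so as to produce few pieces in few directions (Proposition \ref{segments}). The subdivision follows the constructions of rectifier circuits due to Lupanov \cite{Lup} and Nechiporuk \cite{Nec}.

The lower bound is obtained, as in \cite{HOR}, by counting. The way in which the terms of a decomposition of $w_L$ cancel determines $L$ (Proposition \ref{count}), and there are many codes $L$.
\end{proof}

We start with a crude bound, of the kind found in \cite{Rac} and \cite{Lor}. It will take care of the error terms.

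\begin{lemma}
\label{crude}
One has $\GPf_2(n)\leq n/2$ and, for $d\geq3$ and $n\geq2$,
$$
\GPf_d(n)\leq\GPf_d(n-2)+\GPf_{d-1}(n).
$$
In particular, $\GPf_3(n)\leq n^2$.
\end{lemma}

\begin{proof}
By (\ref{moments}), a non-zero element of $J^2$ has weight at least $4$. If $[x]$, $[y]$, $[z]$ are three of its terms, adding the $2$-cube $[x]+[y]+[z]+[x+y+z]$ lowers the weight by at least $2$. This gives the first bound.

Let $0\ne w\in J^d$ have weight $\leq n$. Take two distinct terms $[x]$, $[y]$ of $w$, put $a=x+y$, and choose a linear hyperplane $V'\subset V$ with $a\notin V'$. We can write
$$
w=w_0+[a]w_1=(w_0+w_1)+(1+[a])w_1\qquad\text{with }w_0,w_1\in\F_2[V'].
$$
The element $w_0+w_1$ is the image of $w$ under the projection along $a$. So it lies in $J^d$ and has weight $\leq n-2$. The element $w_1$ has weight $\leq n$. It lies in $J^{d-1}$, as one sees by applying (\ref{moments}) to the polynomials divisible by the equation of $V'$. This gives the second bound. The last one follows from the first two.
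\end{proof}

\begin{lemma}
\label{lift}
Let $n$ be even. Any $w\in J^3\subset\F_2[V]$ of weight $\leq n$ is the image of $w_L$ under a linear map $L^*\to V$, for some self-dual code $L\subset\F_2^n$.
\end{lemma}

\begin{proof}
The weight of $w$ is even. Adding pairs of equal terms, we write $w=[s_1]+\dots+[s_n]$. By (\ref{moments}), the image of
$$
V^*\to\F_2^n,\qquad\ell\mapsto\big(\ell(s_1),\dots,\ell(s_n)\big)
$$
is self-orthogonal. Let $L$ be a self-dual code containing it. The transpose of $V^*\to L$ takes $e_i$ to $s_i$.
\end{proof}

For $x,a\in V$, we call the element
$$
(x;a):=[x]+[x+a]
$$
a {\em segment of direction $a$}. The direction $0$ is allowed. There are two identities:
\begin{gather}
\label{split}
(x;a+a')=(x;a)+(x+a;a'),\\
\label{merge}
\begin{split}
(x;a)+(y;a)+(z;a)&+(x+y+z;a)\\
&=[x](1+[a])(1+[x+y])(1+[x+z]).
\end{split}
\end{gather}
By (\ref{split}), a segment of direction $a_1+\dots+a_j$ is a sum of $j$ segments of directions $a_1,\dots,a_j$. By (\ref{merge}), a sum of three segments of the same direction is the sum of one such segment and one cube.

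\begin{lemma}
\label{few}
A sum of $M$ segments with directions in a set $P\subset V$ is a sum of at most $M/2$ cubes and at most $2\,\#P$ segments with directions in $P$.
\end{lemma}

\begin{proof}
Apply (\ref{merge}) as long as some direction occurs at least three times. Each application produces one cube and lowers the number of segments by $2$.
\end{proof}

The next statement is the core of the upper bound. With our final choice of parameters, the term $kb/4$ will dominate the others.

\begin{prop}
\label{segments}
Let $k,u,r,g$ be positive integers, $b:=\lceil u/r\rceil$, and $N:=b\,2^r$. Let $U\subset V$ be a subspace of dimension $\leq u$. Then any sum of at most $k$ segments with directions in $U$ is a sum of at most $2u+1$ segments and at most
$$
\frac{kb}4+kg+N\big(\lceil k/g\rceil+r\big)
$$
cubes.
\end{prop}

\begin{proof}
Adding zero segments, we may assume that the given sum is
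$$
S=(x_1;a_1)+\dots+(x_k;a_k).
$$
Fix a basis of $U$ and divide it into at most $b$ blocks of at most $r$ vectors. Let $P$ be the set of non-zero vectors lying in the span of a single block, so that $\#P\leq N$. Each $a_i$ is the sum of the elements of a subset $P_i\subset P$ with $\#P_i\leq b$.

Divide $\{1,\dots,k\}$ into $\lceil k/g\rceil$ groups of at most $g$ indices. By a {\em couple} we mean a $2$-element subset of a group. There are at most $kg$ couples. For each $p\in P$ and each group, arrange the indices $i$ of this group with $p\in P_i$ in disjoint couples, with at most one index left over. For a couple $c$, let $P_c$ be the set of those $p$ for which $c$ has been formed, and let $a_c$ be the sum of the elements of $P_c$. Then
\begin{equation}
\label{half}
\sum_c\#P_c\leq\frac12\sum_i\#P_i\leq\frac{kb}2.
\end{equation}
Each $a_i$ is the sum of the vectors $a_c$ with $c\ni i$ and of the vectors $p$ for which $i$ has been left over. So, by (\ref{split}), $S$ is a sum of two segments of direction $a_c$ for each couple $c$ and of at most $N\lceil k/g\rceil$ segments with directions in $P$.

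In order to use (\ref{merge}), we need a third segment for each couple. Put $a:=\sum_ca_c$. By (\ref{split}), the segment $(0;a)$ is a sum of one segment of direction $a_c$ for each $c$. It follows that $S+(0;a)$ is a sum of at most $kg$ cubes, of one segment of direction $a_c$ for each $c$, and of at most $N\lceil k/g\rceil$ segments with directions in $P$.

We now subdivide the segment of direction $a_c$ into $\#P_c$ segments with directions in $P$. By (\ref{half}), the total number of segments becomes at most $kb/2+N\lceil k/g\rceil$, and all their directions are in $P$. Lemma \ref{few} replaces them by at most $kb/4+N\lceil k/g\rceil$ cubes and at most $2N$ segments with directions in $P$.

Finally, each of these segments is a sum of at most $r$ segments whose directions are basis vectors of $U$. A second application of Lemma \ref{few} gives at most $Nr$ cubes and at most $2u$ segments. Adding $(0;a)$ back, we get the required expression for $S$.
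\end{proof}

\begin{cor}
\label{step}
Let $u,r,g,b,N$ be as in Proposition \ref{segments}, let $n\geq2u$ be even, and put $k:=n/2+u$. Then
$$
\GPf_3(n)\leq\GPf_3(n-2u)+\frac{kb}4+kg+N\big(\lceil k/g\rceil+r\big)+(4u+2)^2.
$$
\end{cor}

\begin{proof}
By Lemma \ref{lift}, it suffices to decompose $w_L$ for a self-dual code $L\subset\F_2^n$. Let $U\subset L^*$ be the span of
$$
e_1+e_2,\quad e_3+e_4,\quad\dots,\quad e_{2u-1}+e_{2u}.
$$
Since the $e_i$ span $L^*$, there is a set of indices $B$ such that the $e_i$ with $i\in B$ form a basis of a complement of $U$. We have $\#B\geq n/2-u$. Let $\rho:L^*\to L^*$ be the projection onto this complement along $U$.

The element $\rho(w_L)$ lies in $J^3$. Its weight is at most $n-2u$, because its first $2u$ terms cancel in pairs. The element
$$
w_L+\rho(w_L)=\sum_{i\notin B}\big(e_i;\,e_i+\rho(e_i)\big)
$$
is a sum of at most $k$ segments with directions in $U$. Proposition \ref{segments} writes it as a sum of cubes and of an element $w'$ of weight $\leq4u+2$. Since $w_L$, $\rho(w_L)$, and the cubes lie in $J^3$, so does $w'$. By Lemma \ref{crude}, $w'$ is a sum of at most $(4u+2)^2$ cubes.
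\end{proof}

For the lower bound we need the following count.

\begin{prop}
\label{count}
Let $n\geq2$ be even and $t\geq0$. The number of self-dual codes $L\subset\F_2^n$ for which a shortest decomposition of $w_L$ into cubes has exactly $t$ terms is at most
$$
(n+8t)^{n/2+4t}/\,t!\,.
$$
\end{prop}

\begin{proof}
Let $\Omega$ be the disjoint union of $\{1,\dots,n\}$ and $\{1,\dots,t\}\times\F_2^3$. It has at most $(n+8t)^{n/2+4t}$ perfect matchings. Given a perfect matching $\mu$, we call a function $\Omega\to\F_2$ {\em admissible} if it is constant on each pair of $\mu$ and affine on each of the sets $\{j\}\times\F_2^3$. Let $L(\mu)\subset\F_2^n$ be the space of restrictions of admissible functions to $\{1,\dots,n\}$.

The space $L(\mu)$ is self-orthogonal. Indeed, let $\varphi$ and $\psi$ be admissible. The sum of $\varphi\psi$ over $\Omega$ is $0$, as $\varphi\psi$ is constant on the pairs. Its sum over each $\{j\}\times\F_2^3$ is $0$, as it is there a polynomial of degree $\leq2$. Therefore its sum over $\{1,\dots,n\}$ is $0$.

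It suffices to find, for each code $L$ as in the statement, $t!$ matchings $\mu$ with $L(\mu)=L$. Take a shortest decomposition
$$
w_L=\sum_{j=1}^t[x_j](1+[a_j])(1+[b_j])(1+[c_j]).
$$
We label each $i\in\{1,\dots,n\}$ by $e_i$, and each $(j,\varepsilon)$ by
$x_j+\varepsilon_1a_j+\varepsilon_2b_j+\varepsilon_3c_j$. The decomposition says that every vector of $L^*$ occurs as a label an even number of times. So there is a perfect matching $\mu$ which pairs only elements with equal labels. Evaluation of the labels on any vector of $L$ is an admissible function which restricts to this vector. Thus $L\subset L(\mu)$. As $L$ is self-dual and $L(\mu)$ is self-orthogonal, $L=L(\mu)$.

The symmetric group $S_t$ acts on $\Omega$ by permuting the indices $j$, and $L(\sigma\mu)=L(\mu)$ for any $\sigma\in S_t$. It remains to see that the stabilizer of $\mu$ is trivial. Assume that $\sigma\mu=\mu$ and let $T$ be the set of indices moved by $\sigma$. The partner of a $\sigma$-fixed element of $\Omega$ is $\sigma$-fixed. Hence the set $T\times\F_2^3$ is matched with itself, so that the cubes with indices in $T$ sum to zero. Since the decomposition is a shortest one, $T$ is empty.
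\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All elements of $J$ have even weight, so we may assume that $n$ is even. We write $\lambda:=\log n$ and take $n$ large.

For the upper bound, put
$$
u=\lceil n/\lambda^2\rceil,\qquad g=\lceil n/\lambda^4\rceil,\qquad
r=\lfloor\lambda-6\log\lambda\rfloor.
$$
Then $b=(1+o(1))\,u/\lambda$ and $N=O(n^2/\lambda^9)$. We apply Corollary \ref{step}, with these same parameters, to an even integer $n'$ with $2u\leq n'\leq n$. Here $k=n'/2+u\leq n$, and each of the quantities
$$
ub,\qquad kg,\qquad N\big(\lceil k/g\rceil+r\big),\qquad(4u+2)^2
$$
is $O(n^2/\lambda^4)$, uniformly in $n'$. Therefore
$$
\GPf_3(n')\leq\GPf_3(n'-2u)+\frac{n'b}8+O\Big(\frac{n^2}{\lambda^4}\Big).
$$
We use this for $n'=n,\,n-2u,\,n-4u,\dots$ until we reach an integer smaller than $2u$, to which we apply Lemma \ref{crude}. There are at most $\lambda^2/2$ steps, and the sum of the integers $n'$ used is at most $n^2/(4u)+n$. It follows that
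$$
\GPf_3(n)\leq\frac b8\Big(\frac{n^2}{4u}+n\Big)+O\Big(\frac{n^2}{\lambda^2}\Big)
=\Big(\frac1{32}+o(1)\Big)\frac{n^2}\lambda.
$$

For the lower bound, put $f:=\GPf_3(n)$. By Lemma \ref{crude}, $f\leq n^2$. By (\ref{number}) and Proposition \ref{count},
$$
2^{n(n-2)/8}\leq\sum_{t=0}^f\frac{(n+8t)^{n/2+4t}}{t!}.
$$
For $t\geq1$ we have $t!\geq(t/e)^t$, where $e$ is the base of natural logarithms, and so
$$
\frac{(n+8t)^t}{t!}\leq(8e)^t\Big(1+\frac n{8t}\Big)^t\leq(8e)^te^{n/8}\leq2^{5t+n}.
$$
The resulting bound also holds for $t=0$. Besides, $n+8t\leq16n^2$ for $t\leq f$. Taking logarithms, we get
$$
\frac{n(n-2)}8\leq\log(f+1)+\Big(\frac n2+3f\Big)(2\lambda+4)+5f+n
=(6\lambda+17)f+O(n\lambda).
$$
Hence $f\geq(1/48-o(1))\,n^2/\lambda$. The statement on $\Pf_3(n)$ follows by (\ref{compare}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{higher}]
The case $d=3$ is contained in Theorem \ref{main}. For $d\geq4$, Lemma \ref{crude} gives $\GPf_d(n)\leq(n/2)\GPf_{d-1}(n)$, and we conclude by induction on $d$.
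\end{proof}

\end{document}
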